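# The Limits of Non-Discriminatory Price Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist with some information about consumers must offer the same distribution of prices to two protected groups. Without this constraint, some information always induces efficient trade and leaves all the gains from segmentation to consumers. Strack and Yang (2025) ask when this consumer-optimal outcome survives the constraint, and whether the feasible welfare outcomes can be described explicitly. When the groups are ordered by likelihood ratio, we show that efficient trade is feasible exactly when one stochastic dominance condition holds. Consumer optimality has no comparable test: every polytope is the set of consumer-optimal price distributions of some market. Deciding whether the outcome survives is therefore equivalent to general linear programming, and any description by polynomial inequalities has superpolynomial total degree. We also give an explicit sufficient condition for markets with concave revenue.

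## 1 Introduction

**Motivation.** A regulator who bans disparate impact rarely knows what data a seller holds. To evaluate the ban, the regulator needs the range of outcomes that can arise across all the information the seller might have. For an unregulated seller, Bergemann, Brooks and Morris (2015) show that this range is a triangle. Its best-known vertex is the *consumer-optimal outcome*, in which everyone buys and the seller earns only the profit from a uniform price.

Strack and Yang (2025) solve the problem of a fully informed seller who must offer two groups the same price distribution. This determines the top of the regulated welfare set. They leave two questions open (their Section 5.2). Can the whole set be characterized explicitly? In particular, when does it contain the consumer-optimal outcome?

**Results.** We study these questions with two groups, ordered by likelihood ratio, and zero cost. The consumer-optimal outcome combines two requirements: efficiency and minimal profit.

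Efficiency has a closed-form test. Let $\alpha$ be the share of the high-value group, let $v_l$ and $v_h$ be values drawn from the two groups, and let $U$ be independent and uniform on $(0,1)$. Theorem 1 shows that everyone can be served if and only if $v_l/(\alpha U)$ first-order dominates $v_h$. When this condition fails, some low-value consumers are excluded whatever the seller knows.

Adding the requirement of minimal profit changes the problem completely. Our main result, Theorem 2, takes an arbitrary bounded system of linear inequalities and builds a market of polynomial size. The consumer-optimal price distributions of that market are an affine copy of the solutions of the system. The market has two groups of equal size and a strictly increasing likelihood ratio, and it passes the efficiency test.

Hence no short explicit characterization exists, in two precise senses. First, with $O(m^2)$ values, any system of polynomial inequalities that recognizes the markets with a consumer-optimal outcome can require total degree $2^m$ (Corollary 2). This statement is unconditional. Second, recognizing these markets is P-complete (Corollary 3).

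The markets in Theorem 2 have finitely many values and irregular revenue curves. The first feature can be removed in the limit (Proposition 2). When revenue is concave, Proposition 1 gives a simple sufficient condition for consumer optimality. We do not obtain an exact condition for that subclass.

**Related Literature.** Cohen, Elmachtoub and Lei (2022) and Kallus and Zhou (2021) study fair pricing when the seller's information is fixed. A non-discriminatory segmentation is a privacy-preserving signal in the sense of Strack and Yang (2024); see also He, Sandomirskiy and Tamuz (2026).

Several papers ask which parts of the surplus triangle survive other changes to the model. These include multiple products (Haghpanah and Siegel 2022), masked segments (Fallah et al. 2024), and signals independent of each individual buyer's value (Kuwahara and Mikami 2026). Closest in spirit, Munagala, Shen and Xu (2024) confine prices to an interval. They find that the welfare set remains a triangle, and that profit can be held to the uniform-price level at maximal feasible surplus. The second conclusion fails under non-discrimination.

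Theorem 2 belongs to a line of universality results that includes two-commodity flows (Itai 1978) and three-way transportation polytopes (De Loera and Onn 2006). From Itai we take the idea of writing a linear system as a flow with side constraints. Those reductions choose a network or a table of capacities freely. Here the only data are two value distributions, which must be ordered by likelihood ratio. Using complexity to rule out a characterization follows Gopalan, Nisan and Roughgarden (2015).

Section 2 sets out the model, Section 3 states the main results, and Section 4 draws their implications. Section 5 contains extensions, Section 6 explains the main construction, and Section 7 concludes. The remaining proofs are in the Appendix.

## 2 Model

**Markets.** A unit mass of consumers have unit demand, and production is costless. A consumer has a protected characteristic $\theta\in\{l,h\}$ and a value $v>0$ with finite mean. A *market* is a joint distribution of $(\theta,v)$.

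Let $\alpha=\mathbb P[\theta=h]\in(0,1)$. Let $F$ and $F_\theta$ be the value distributions in the population and in group $\theta$, and let $D_\theta(y)=\mathbb P[v\ge y\mid\theta]$. Atoms are allowed. Throughout, the groups are ordered by likelihood ratio:

$$g(v):=\mathbb P[\theta=h\mid v]\quad\text{is nondecreasing.}$$

Let $p^\star$ be an optimal uniform price and $r^\star$ the profit it earns.

**Outcomes.** An *outcome* is a joint distribution of $(\theta,v,p)$ that extends the market, where $p$ is the price offered. The consumers who are offered the same price form a *segment*.

**Definition 1.** An outcome is *implementable* if $p$ is independent of $\theta$ and, almost surely,

$$y\,\mathbb P[v\ge y\mid p]\le p\,\mathbb P[v\ge p\mid p]\quad\text{for all }y>0.\tag{1}$$

An implementable outcome is *efficient* if $p\le v$ almost surely. It is *consumer-optimal* if it is efficient and $\mathbb E[p]=r^\star$.

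By (1), profit is always at least $r^\star$. Consumer surplus $\mathbb E[(v-p)^+]$ is therefore at most $\mathbb E[v]-r^\star$, with equality exactly in consumer-optimal outcomes.

**Remark 1 (Regulated Sellers).** Definition 1 is the notion of Strack and Yang (2025), after segments with equal prices are pooled. It also describes all outcomes that can arise when a seller with some signal maximizes profit subject to non-discrimination. Any function of a non-discriminatory price is non-discriminatory, so that seller's choice satisfies (1). Conversely, an implementable outcome is optimal for a seller whose signal is $p$.

## 3 Efficient and Consumer-Optimal Pricing

### 3.1 Efficient Outcomes

**Theorem 1 (Efficiency).**

*(i) An efficient outcome exists if and only if*

$$D_h(y)\le\mathbb E\left[\min\left\{1,\frac{v}{\alpha y}\right\}\,\middle|\,\theta=l\right]\quad\text{for all }y>0.\tag{2}$$

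*In that case, the highest profit in an efficient outcome is $\mathbb E[v\mid\theta=l]$.*

*(ii) In every implementable outcome, the fraction of $l$-consumers who do not buy is at least the amount by which (2) fails at any $y$.*

To serve all $l$-consumers, prices must lie below their values. The $h$-consumers then face equally low prices, and the seller is tempted to charge $y$ and sell mainly to them. The right side of (2) is the largest share of $h$-consumers with value at least $y$ that can be placed without provoking this deviation. The theorem says that this is the only obstacle to efficiency.

### 3.2 Consumer-Optimal Outcomes

Efficiency does not imply that a consumer-optimal outcome exists.

**Example 1.** Let $\alpha=1/2$. The $l$-consumers have value $4$ with probability $1/4$ and value $6$ otherwise. The $h$-consumers have value $10$ with probability $19/20$ and value $6$ otherwise. Then (2) holds and $r^\star=21/4$.

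A consumer-optimal outcome could use only the prices $4$ and $6$, with probabilities $3/8$ and $5/8$. At price $4$, at most $4/5$ of the $h$-consumers can have value $10$. This would require $19/20\le\frac38\cdot\frac45+\frac58=37/40$, which is false.

The next result gives a condition under which this conflict does not arise.

**Proposition 1.** *Suppose $F$ has a continuous density $f$, and let $f_h=gf/\alpha$. Suppose that, on $(0,p^\star]$, the function $v^2f(v)$ is nondecreasing and*

$$F_l(v)-F_h(v)\le v\min\{f(v),f_h(v)\}.\tag{3}$$

*Then a consumer-optimal outcome exists.*

The first hypothesis says that revenue is concave below the monopoly price. The second limits how far apart the groups are.

### 3.3 Universality

For a $k\times n$ matrix $A$ with positive entries and a vector $z\in\mathbb R^n$ of arbitrary signs, let

$$P(z):=\{x\in\mathbb R^n_+:Ax=Az\}.$$

Up to affine isomorphism, every polytope has this form, including the empty one. To see this, translate the polytope and write it as $\{x\ge0:Bx\le d\}$, with a bound on $\sum_e x_e$ as the first inequality. After slack variables are added, the equations have the solution $z=(0,d)$. A large multiple of the first equation, plus all the others, has positive coefficients. Replace the first equation by this combination, and add a large multiple of it to each of the others.

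**Theorem 2 (Universality).** *Let $A$ be a $k\times n$ matrix with positive entries, and let $R>0$. There is a set $V$ of $O(kn)$ values and an affine map $z\mapsto M(z)$ from $[-R,R]^n$ to markets on $V$ such that, for every $z$:*

*(i) in $M(z)$, we have $\alpha=1/2$, $g$ is strictly increasing on $V$, and an efficient outcome exists;*

*(ii) the set of price distributions of consumer-optimal outcomes of $M(z)$ is affinely isomorphic to $P(z)$.*

*In particular, $M(z)$ has a consumer-optimal outcome if and only if $P(z)\neq\emptyset$. For rational data, the values and probabilities in $M(z)$ are given by explicit arithmetic formulas of polynomial size.*

## 4 Welfare Implications

### 4.1 When Regulation Forces Exclusion

The right side of (2) is nonincreasing in $\alpha$. For fixed group distributions, efficiency is therefore feasible exactly up to a threshold in $\alpha$. Exclusion becomes harder to avoid as the low-value group becomes a smaller minority.

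**Corollary 1.** *Let values be exponential with means $\lambda_l<\lambda_h$.*

*(i) An efficient outcome exists if and only if $\alpha\lambda_h\le2\lambda_l$.*

*(ii) A consumer-optimal outcome exists for every $\alpha$ if and only if $\lambda_h\le2\lambda_l$.*

Strack and Yang (2025) report that the consumer-optimal outcome is attained in a parametric family that they plot. The endpoint $\beta=1$ of that family has $\alpha=1/4$ and $\lambda_h=10\lambda_l$. By Corollary 1, exact efficiency is impossible there.

### 4.2 No Short Description of the Welfare Set

Fix a finite set of values $V$ and let $\alpha=1/2$. It suffices to check (2) at $y\in V$, so efficiency is described by $|V|$ inequalities that are linear in the probabilities. Consumer optimality is very different.

**Corollary 2.**

*(i) For every convex polygon $Q\subset(0,1)^2$, there is a family of markets, affine in a parameter $\beta\in[0,1]^2$, that has a consumer-optimal outcome exactly when $\beta\in Q$.*

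*(ii) For every $m\ge2$, there is a set $V$ of $O(m^2)$ values with the following property. Suppose a Boolean combination of polynomial inequalities in the probabilities decides which markets on $V$ with $\alpha=1/2$ have a consumer-optimal outcome. Then the degrees of its polynomials sum to at least $2^m$.*

In part (ii), the coefficients may depend on the values in any way.

**Corollary 3.** *Deciding whether a finite market with rational data has a consumer-optimal outcome is P-complete under NC reductions. This holds even when $\alpha=1/2$, the likelihood ratio is strictly increasing, and an efficient outcome exists.*

A description of the welfare set must in particular say whether it contains the consumer-optimal vertex, so both bounds apply to such descriptions. The question can still be decided for any given finite market by linear programming. Theorem 2 shows that it is as general as linear programming itself.

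## 5 Extensions

### 5.1 Markets with Densities

Strack and Yang (2025) assume densities on a common interval. Define the *shortfall* of a market as $\mathbb E[v]-r^\star$ minus the supremum of consumer surplus over implementable outcomes.

**Proposition 2.** *Each market $M(z)$ constructed for Theorem 2 is the weak limit of markets with positive continuous densities on $[0,2]$ and strictly increasing likelihood ratios, whose shortfalls converge to that of $M(z)$. These shortfalls tend to zero if and only if $P(z)\ne\emptyset$.*

### 5.2 Consumers without Gains from Trade

With a positive cost, measure values and prices net of cost, and give value zero to consumers with no gains from trade. These consumers can be offered any price, which helps to balance the segments. In this subsection only, we allow an atom at zero. Let $f_l,f_h$ be densities with respect to a common measure.

**Proposition 3.** *The following are equivalent:*

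*(i) full surplus extraction is implementable;*

*(ii) $\int_{v>0}\max\{f_l,f_h\}\le1$;*

*(iii) every pair of profit and consumer surplus that is attainable without regulation is implementable.*

The equivalence of (i) and (ii) restates a result of Strack and Yang (2025). Part (iii) adds that the regulation removes no point of the triangle unless it removes the top vertex.

## 6 A Proof Sketch for Theorem 2

Represent each variable $x_e$ as the flow along a path of $k$ arcs, where the $q$-th arc has length $A_{qe}$. The $q$-th equation then fixes the length-weighted flow on the $q$-th arcs of all the paths. We reproduce this network inside a market in three steps.

First, we attach a shadow cost to every kind of consumer. Every segment that could occur in a consumer-optimal outcome has nonnegative total cost, while the market has total cost zero. Every segment must then have cost zero, and this leaves it very little freedom.

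Second, each node of the network becomes a segment, and each arc becomes two adjacent values. Flow on an arc means that the tail segment takes more $h$-consumers at the lower value and the head segment takes fewer at the higher value. Non-discrimination fixes the number of $h$-consumers in each segment, which is flow conservation.

Third, the displaced $h$-consumers go to further segments, called buffers. The combined revenue of the buffers changes in proportion to the length-weighted flow. After the arcs of each equation we insert a checkpoint value, at which the market clears only if that revenue is unchanged. This enforces the equation.

The buffers also deliver the likelihood ratio order. They are large, and more of them hold $h$-consumers at each successive value.

## 7 Conclusion

Under a ban on disparate impact, one dominance condition determines whether all consumers can be served. Whether they can also receive all the gains from segmentation is a question as rich as linear programming, even with two ordered groups. A short exact characterization must therefore restrict the shape of demand as well as the order between the groups. Whether one exists for markets with concave revenue remains open.

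## Appendix

We use two classical facts about Borel measures on Polish spaces $X$ and $Y$.

**Fact 1 (Strassen 1965).** Let $S\subseteq X\times Y$ be closed. Probability measures $\mu_1,\mu_2$ have a coupling supported on $S$ if $\mu_1(C)\le\mu_2(S[C])$ for every compact $C\subseteq X$. Here $S[C]=\{y:(x,y)\in S\text{ for some }x\in C\}$.

**Fact 2 (Kellerer 1961; Strassen 1965).** Let $\mu$ be a finite measure on $X\times Y$, and let $\mu_1,\mu_2$ be finite measures of equal mass on $X,Y$. Some measure $\nu\le\mu$ has marginals $\mu_1,\mu_2$ if $\mu_1(B)\le\mu_2(J)+\mu(B\times J^c)$ for all Borel sets $B,J$.

### A.1 Proofs of the Main Results

**Proof of Theorem 1.** In an implementable outcome, every segment has $h$-share $\alpha$. Hence (1) gives $\mathbb P[v\ge y\mid p,\theta=h]\le\min\{1,p/(\alpha y)\}$. The groups have the same price distribution, so

$$D_h(y)\le\mathbb E\left[\min\left\{1,\tfrac p{\alpha y}\right\}\,\middle|\,l\right]\le\mathbb E\left[\min\left\{1,\tfrac v{\alpha y}\right\}\,\middle|\,l\right]+\mathbb P[v<p\mid l].$$

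This proves (ii) and the necessity of (2). In an efficient outcome, profit is $\mathbb E[p\mid l]\le\mathbb E[v\mid l]$.

Now assume (2). Draw $p\sim F_l$ and an independent uniform $U$, and put $\bar v=p/(\alpha U)$. We claim that $(p,\bar v)$ can be coupled with $v_h\sim F_h$ so that $p\le v_h\le\bar v$.

Take a compact set of pairs with $0<p\le\alpha\bar v$. The union of their intervals $[p,\bar v]$ is compact. It has finitely many components, because each interval has $\bar v/p\ge1/\alpha$. By Fact 1, it therefore suffices to show that, for all $0<a\le b$,

$$\mathbb P[a\le p,\ \bar v\le b]=\int_{[a,b]}\Big(1-\frac v{\alpha b}\Big)^+dF_l\le F_h([a,b]).\tag{A.1}$$

The right side minus the left side is the integral over $[a,b]$, against $F$, of

$$\frac{g(v)}\alpha-\Big(1-\frac v{\alpha b}\Big)^+\frac{1-g(v)}{1-\alpha}.$$

This function is nondecreasing. By (2) at $y=b$, its integral over $(0,b]$ is nonnegative. Its integral over $[a,b]$ is then nonnegative as well, which proves (A.1).

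Charge each $l$-consumer her value, and charge an $h$-consumer with value $v_h$ the coupled price $p$. Both groups face the price distribution $F_l$, and everyone buys. In segment $p$, a price $y>p$ earns at most $\alpha y\,\mathbb P[\bar v\ge y\mid p]\le p$. So the outcome is efficient, with profit $\mathbb E[v\mid l]$. ∎

**Proof of Proposition 1.** We take an equal-revenue segmentation of the kind used by Bergemann, Brooks and Morris (2015), and show that its segments can be balanced.

Let $W(v)=v^2f(v)$ on $(0,p^\star]$. Then $W(0+)=0$, and the first-order condition gives $W(p^\star)=r^\star$. Index consumers by

$$u(v)=1/v\ \text{ for }v\le p^\star,\qquad u(v)=(1-F(v))/r^\star\ \text{ for }v>p^\star.$$

The index has the nonincreasing density $\omega(u)=W(\min\{1/u,p^\star\})$. Viewed as a function of $u$, $g$ is nonincreasing.

Let $\mu(dp,du)=W(dp)\,\mathbf 1\{0<u\le1/p\}\,du$. Its marginals are $H(dp)=W(dp)/p$ and $\omega\,du$. Under $\mu$ everyone buys, and profit is $W(p^\star)=r^\star$. Condition (1) holds because $u(y)\le1/y$ for all $y$.

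It remains to find $\nu\le\mu$ with marginals $\alpha H$ and $g\omega\,du$, to serve as the $h$-consumers. For a Borel set $J\subseteq(0,\infty)$, put $\psi(u)=\alpha u-|J^c\cap(0,u)|$. By Fact 2, it suffices to prove

$$I:=\int_Jg\omega\,du-\int\psi^+(1/p)\,W(dp)\ge0.$$

We may assume that $J^c\cap(0,1/p^\star)$ is an initial interval, since this rearrangement weakly lowers the first term and preserves the second. By Fubini's theorem, $I=\int\iota\,\omega\,du$, where

$$\iota=g\mathbf 1_J\ \text{ on }\{\psi\le0\},\qquad\iota=(g-\alpha)\mathbf 1_J+(1-\alpha)\mathbf 1_{J^c}\ \text{ on }\{\psi>0\}.$$

Choose $u_0$ with $g\ge\alpha$ below $u_0$ and $g\le\alpha$ above it. If $\{\psi>0\}\subseteq(0,u_0)$, then $\iota\ge0$ and we are done.

Otherwise, let $u_1$ be the infimum of the left endpoints of those components of $\{\psi>0\}$ that are not contained in $(0,u_0)$. Then $\psi(u_1)=0$. Every $u>u_1$ with $\psi(u)\le0$ satisfies $u\ge u_0$. Thus $\iota\ge g-\alpha$ almost everywhere above $u_1$. Since $\int(g-\alpha)\omega\,du=0$,

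$$I\ge\int_0^{u_1}\iota\,\omega\,du-\int_0^{u_1}(g-\alpha)\,\omega\,du.\tag{A.2}$$

If $u_1<1/p^\star$, then $J^c\cap(0,u_1)=(0,\alpha u_1)$. The right side of (A.2) equals $r^\star\int_0^{\alpha u_1}(1-g)\,du\ge0$.

If $u_1\ge1/p^\star$, put $v=1/u_1$. The second integral in (A.2) equals $\alpha(1-\alpha)(F_l(v)-F_h(v))$. Split $(0,u_1)$ into the parts where $\psi>0$ and where $\psi\le0$. The derivative $\psi'=\alpha-\mathbf 1_{J^c}$ integrates to zero on each part, so $J^c$ occupies a fraction $\alpha$ of each. On the first part, $g\ge\alpha$. The first integral in (A.2) is therefore at least

$$(1-\alpha)\min\{\alpha,g(u_1)\}\,u_1\,\omega(u_1)=\alpha(1-\alpha)\,v\min\{f(v),f_h(v)\}.$$

Now (3) gives $I\ge0$. ∎

**Proof of Theorem 2.** Repeating a row if necessary, assume $k\ge2$. Rescale $A$ so that its column sums are at most $1/(4n)$. Because $A$ is positive, we may also rescale $x$ and $z$ by a common factor so that $|z_e|\le1$ and $P(z)\subseteq[0,1]^n$ for every admissible $z$. We work with unnormalized masses. The total mass will not depend on $z$.

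*Step 1: The network.* The nodes are the pairs $(e,q)$ with $1\le e\le n$ and $0\le q\le k$. Give them the distinct labels

$$d_{e,q}=1-\frac e{2n}-\sum_{q'\le q}A_{q'e}\in[\tfrac14,1).$$

For $q\le k$, *family* $q$ consists of the arcs $(e,q-1)\to(e,q)$. Family $k+1$ consists of the arcs $(e,0)\to(e,k)$. The length of an arc is the label of its tail minus the label of its head. For a flow $s$, let $L_q(s)$ be the sum of length times flow over family $q$.

Let $s(x)$ put flow $x_e$ on the $e$-th arc of each family $q\le k$, and flow $1-x_e$ on the $e$-th arc of family $k+1$. The net outflows of $s(x)$ do not depend on $x$, and every flow with these net outflows is $s(x)$ for a unique $x$. Moreover,

$$Ax=Az\iff L_q(s(x))=L_q(s(z))\ \text{ for all }q\le k+1.\tag{A.3}$$

*Step 2: High values.* We form a list of *levels*, going through the families in order. Each arc $a$ contributes two consecutive levels $a^-,a^+$, and each family is followed by one *checkpoint* level. This gives levels $1,\dots,N$, where $N=(k+1)(2n+1)$. Add two more levels, $N+1$ and $N+2$.

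Let $\Omega=CN^3$, $\delta=1/\Omega$ and $K=\Omega^2$, where $C$ is a sufficiently large absolute integer constant. All $O(\cdot)$ terms below have absolute constants that do not depend on $C$. Level $j$ has value $b_j$, where

$$1/b_j=\tfrac32+(N+1-j)\delta\quad(j\le N+1),\qquad b_{N+2}=1.$$

In particular, $b_1\ge5/8$. Put $\delta_j=\delta$ for $j\le N$, $\delta_{N+1}=1/2$ and $\delta_{N+2}=1$, so that $1/b_j=\sum_{i\ge j}\delta_i$.

Each level $j\le N+1$ has a label $d(j)$. For an arc $a$, $d(a^-)$ is the label of its tail and $d(a^+)$ is the label of its head. Checkpoints have label $1/8$, and $d(N+1)=1$.

A *block* is a pair $\{a^-,a^+\}$, a checkpoint, or the level $N+1$. If level $j$ lies in the $i$-th block, define the shadow costs

$$\phi_l(b_j)=-2i,\qquad\phi_h(b_j)=-2i+d(j).$$

Set $\phi_h(1)=-K$. No $l$-consumer will have value $1$. Along the levels, $\phi_l$ is nonincreasing and $\phi_h$ is strictly decreasing.

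*Step 3: Low values.* There are three kinds of segment *types* $t$, each with a cost vector $c_t=(c_{t,l},c_{t,h})$.

- There is a *buffer* for each arc level $j$ and for $j=N+1$, with $c_t=(\phi_h(b_j)-1,\ \phi_h(b_j))$.
- There is a type for each node. If its label is $d_t$, then $c_t=(2-2d_t,\ 2-d_t)$.
- There is one *ballast* type, with label $d_t=0$ and $c_t=(2,2)$.

We call the last two kinds *upper types*. Order the types by listing the buffers in decreasing order of $j$, followed by the upper types in decreasing order of $d_t$. Both coordinates of $c_t$ increase strictly along this order.

Define $\gamma_t(0)=0$, $\gamma_t(N+2)=c_{t,h}+K$, and

$$\gamma_t(j)=\max\{0,\ c_{t,l}-\phi_l(b_j),\ c_{t,h}-\phi_h(b_j)\}\quad(1\le j\le N+1).$$

Then $\gamma_t$ is nondecreasing, and it increases strictly at $N+2$. The price of type $t$ is

$$p_t:=\frac{K/4+(c_{t,l}+c_{t,h})/2}{\sum_{j=1}^{N+2}\delta_j\gamma_t(j)}=\frac14+O(N/K).\tag{A.4}$$

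These prices increase strictly along the order. Indeed, if $c_{t,l}+c_{t,h}$ rises by $\sigma$, then the numerator rises by $\sigma/2$ and the denominator rises by at most $\sigma/b_1\le8\sigma/5$. The ratio increases because $p_t<5/16$.

The set $V$ consists of the *low values* $p_t$ and the values $b_j$. Put $\phi_\theta(p_t)=c_{t,\theta}$.

*Step 4: Conforming segments.* A *$t$-segment* is a signed measure $\mu$ on consumers with values in $V\cap[p_t,1]$. It must give equal mass to the two groups, and no mass to $l$-consumers with value $1$. Its *revenue* $w$ is $p_t$ times its total mass. It is *valid* if it is nonnegative and $\mu(v\ge b_j)\le w/b_j$ for all $j$. For a nonnegative $t$-segment, validity is equivalent to (1).

A $t$-segment *conforms* if it has no low value other than $p_t$, has mass $w$ at value $1$, and satisfies the conditions for its type:

- *Buffer $j\le N$.* It has nobody at levels below $j$, and only $h$-consumers at levels $j,\dots,N$. It has mass $w\delta_i$ at every level $i>j$.
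- *Buffer $N+1$.* It has nobody at levels $1,\dots,N$.
- *Upper type.* It has mass $w\sum_{j\in B}\delta_j$ on every block $B$, and mass $w\delta$ at $a^+$ whenever $d_t>d(a^+)$. At a level $j\le N+1$, it has $h$-consumers only if $d_t\ge d(j)$, and $l$-consumers only if $d_t\le d(j)$.

Write $\Phi(\mu)=\int(\phi_\theta(v)+K/4)\,d\mu$ for the total shadow cost.

**Lemma A.1.** *Every conforming $t$-segment has $\Phi(\mu)=0$. Every valid $t$-segment has $\Phi(\mu)\ge0$, with equality only if it conforms.*

*Step 5: The market.* Give node types the base revenue $w=\Omega^2$, the ballast $w=\Omega^3$, and buffers $w=2\Omega^3$. We specify each segment on the levels. We then add consumers at $p_t$ until each group has mass $w/(2p_t)$.

For an upper type $t$ and a flow $s$, the segment $\mu_t[s]$ has the following masses on the levels of an arc $a$.

| Type $t$ | Level $a^-$ | Level $a^+$ |
|---|---|---|
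| $d_t>d(a^-)$ | $w\delta$ of $h$ | $w\delta$ of $h$ |
| tail of $a$ | $s_a$ of $h$, and $w\delta-s_a$ of $l$ | $w\delta$ of $h$ |
| $d(a^+)<d_t<d(a^-)$ | $w\delta$ of $l$ | $w\delta$ of $h$ |
| head of $a$ | $w\delta+s_a$ of $l$ | $w\delta-s_a$ of $h$ |
| $d_t<d(a^+)$ | $w\delta$ of $l$ | $w\delta$ of $l$ |

At each checkpoint it has mass $w\delta$, of group $h$ for a node and of group $l$ for the ballast. It has $w/2$ of $l$ at level $N+1$, and $w$ of $h$ at value $1$.

For a buffer $j\le N$, the segment $\mu_j^0$ has $w\delta/2$ of $h$ at level $j$, and $w\delta$ of $h$ at each of the levels $j+1,\dots,N$. At level $N+1$ it has mass $w/2$, of which $(N+1-j)w\delta$ is of group $l$. The last buffer, $\mu^0_{N+1}$, has $w(1-\delta)/2$ of $h$ at level $N+1$. Every buffer has $w$ of $h$ at value $1$.

All these segments conform. Define

$$M(z):=\sum_{t\text{ upper}}\mu_t[s(z)]+\sum_{j\text{ buffer}}\mu^0_j.$$

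This is affine in $z$. On the levels, a node segment's total mass does not depend on $s$, and its $h$-mass is a constant plus the node's net outflow. So the low-value masses of $\mu_t[s(x)]$ do not depend on $x$.

**Lemma A.2.** *After normalization, $M(z)$ is a market that satisfies part (i) of the theorem. The price $1$ is an optimal uniform price.*

The next lemma describes how the buffers can adjust. Put $\chi_i=\phi_h(b_i)+K/4-1/2$.

**Lemma A.3.** *Replace the buffers $\mu_j^0$, $j\le N$, by conforming segments of the same types with the same low-value masses. Let $m_i$ be the change in their combined mass at level $i$. For a checkpoint $\kappa$, let $Z_\kappa$ be the change in the combined revenue of the buffers $j<\kappa$. Then*

$$m_\kappa=\delta Z_\kappa\qquad\text{and}\qquad\sum_{i<\kappa}\chi_im_i=C_\kappa Z_\kappa,\tag{A.5}$$

*where $C_\kappa>0$ is a constant.*

Suppose the upper types carry the flow $s(x)$ in place of $s(z)$. Then the $h$-consumers at the arc levels are exactly used up if and only if

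$$m_{a^-}=s_a(z)-s_a(x)=-m_{a^+}\quad\text{for every arc }a.\tag{A.6}$$

The difference $\chi_{a^-}-\chi_{a^+}$ is the length of $a$. So under (A.6), family $q$ contributes $L_q(s(z))-L_q(s(x))$ to the sum in (A.5).

Let $\xi_j$ be the change in the mass of buffer $j$ at its own level, and let $\zeta_j$ be the change in its revenue. Write $p_j$ for its price. A conforming buffer $j\le N$ has mass $w/b_{j+1}$ above level $j$ and total mass $w/p_j$. Hence, at each arc level $j$,

$$\xi_j=m_j-\delta\sum_{\text{buffers }i<j}\zeta_i,\qquad\zeta_j=\frac{\xi_j}{1/p_j-1/b_{j+1}}.\tag{A.7}$$

Together, (A.6) and (A.7) define an injective affine map $x\mapsto\zeta(x)$.

*Step 6: Every consumer-optimal outcome gives a point of $P(z)$.* In an efficient outcome, each price is the lowest value in its segment, so it lies in $V$. Since the price $1$ earns $r^\star$, consumer optimality requires it to be optimal in every segment. A segment with price $p$ then has a fraction $p$ of its consumers at value $1$. These all belong to group $h$, so $p\le1/2<b_1$.

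The outcome is therefore a decomposition $M(z)=\sum_t\mu_t$ into valid $t$-segments. By Lemma A.1, $\Phi(M(z))=0$, and so every $\mu_t$ conforms. In particular, $\mu_t$ contains all the consumers with value $p_t$. For an upper type this mass equals $w(1/p_t-1/b_1)$, so its revenue is the base revenue.

Fix an arc $a$. Let $s_a\ge0$ be the tail's mass of $h$ at $a^-$, and write $w\delta-s'_a$ for the head's mass of $h$ at $a^+$. By conformity, all other $h$-masses of upper types on this block are as in the table. Buffers hold no $l$-consumers on the block. The total $l$-mass on the block therefore exceeds that of $M(z)$ by $s'_a-s_a$, which forces $s'_a=s_a$.

Each node segment has its base total of $h$-consumers, and its base mass of them at $p_t$. Thus $s$ has the same net outflows as $s(z)$, and $s=s(x)$ for some $x\ge0$.

Market clearing now gives (A.6), and gives $m_\kappa=0$ at every checkpoint. By (A.5), $Z_\kappa=0$ and $\sum_{i<\kappa}\chi_im_i=0$ for every $\kappa$. Hence $L_q(s(x))=L_q(s(z))$ for all $q$, and $x\in P(z)$ by (A.3).

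The revenues of the buffers $j\le N$ differ from their base values by $\zeta(x)$. The last buffer has its base revenue, because $Z_N=0$ and total revenue is unchanged. Each price $p_t$ has mass equal to its revenue divided by $p_t$. So the price distribution is an injective affine function of $x$.

*Step 7: Every point of $P(z)$ gives a consumer-optimal outcome.* Let $x\in P(z)$. Then $0\le s(x)\le1$, so the segments $\mu_t[s(x)]$ are valid.

Define $m$ at the arc levels by (A.6), and define $\xi,\zeta$ by (A.7). We have $|m_j|\le2$, $N\delta\le1$ and $1/p_j-1/b_{j+1}\ge2$. Induction gives $|\xi_j|\le4$ and $|\zeta_j|\le2$.

For each arc level $j$, take the conforming buffer with the base low-value masses and revenue $2\Omega^3+\zeta_j$. It has mass $\Omega^2+\xi_j$ at level $j$, which lies between $0$ and $w\delta$. Its $l$-mass at level $N+1$ changes by $\zeta_j/(2p_j)$. Both groups had mass at least $2\Omega^2$ at that level, and both masses change by $O(1)$. So the new buffer is valid. Leave buffer $N+1$ unchanged.

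These segments exactly use up the consumers at the low values and the arc levels. By (A.3), (A.5) and induction over the checkpoints, $Z_\kappa=m_\kappa=0$ for every $\kappa$, so the checkpoints clear too. Since $Z_N=0$, the total masses at levels $N+1$ and $N+2$ are correct. The composition at level $N+1$ is then also correct, because the segments and the market all give equal mass to the two groups.

We have decomposed $M(z)$ into valid segments whose total revenue equals the mass at value $1$. This is a consumer-optimal outcome. ∎

**Proof of Corollary 1.** With $\tau=\alpha y/\lambda_l$, condition (2) reads

$$e^{-\tau\lambda_l/(\alpha\lambda_h)}\le\frac{1-e^{-\tau}}\tau=e^{-\tau/2}\,\frac{\sinh(\tau/2)}{\tau/2}.$$

The last fraction is at least $1$, and it is $1+O(\tau^2)$ near zero. This gives (i). Letting $\alpha\to1$ gives necessity in (ii).

For sufficiency, normalize $\lambda_l=1$, so that $p^\star\le\lambda_h\le2$. On $(0,2]$, both $v^2f_l$ and $v^2f_h$ increase. Put $\epsilon=1-1/\lambda_h\le\min\{1/2,1/\lambda_h\}$. For $v\le2$,

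$$F_l(v)-F_h(v)=e^{-v/\lambda_h}(1-e^{-\epsilon v})\le vf_h(v),\qquad F_l(v)-F_h(v)=e^{-v}(e^{\epsilon v}-1)\le vf_l(v).$$

So Proposition 1 applies. ∎

**Proof of Corollary 2.** Write $Q$ as the image of $\{x\ge0:A'x=d\}$ under a linear map $T$, with $A'$ positive. Since $Q$ has nonempty interior, there is an affine map $z(\beta)$ with $A'z(\beta)=d$ and $Tz(\beta)=\beta$. Form $A$ by appending the two rows of $T$ to $A'$, adding a large multiple of a row of $A'$ to each. Then $P(z(\beta))\ne\emptyset$ exactly when $\beta\in Q$. Theorem 2 gives (i).

A regular $2^m$-gon is a projection of a polytope with $O(m)$ facets (Ben-Tal and Nemirovski 2001). For this $Q$, the family in (i) uses $O(m^2)$ values. Restrict the polynomials of a description to the family. At every boundary point of $Q$, some restriction that is not identically zero must vanish. So the product of these restrictions vanishes on $2^m$ distinct lines, and its degree is at least $2^m$. ∎

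**Proof of Corollary 3.** Optimal prices lie in $V$. Implementability and consumer optimality are linear constraints on the masses of the triples $(\theta,v,p)$, as in Cummings et al. (2020). So the problem is in P.

Feasibility of linear inequalities is P-hard (Dobkin, Lipton and Reiss 1979). It remains so after adding a bound of polynomial bit length on the variables. The reduction in Section 3.3 and the formulas in Steps 1–5 can be evaluated in NC. ∎

### A.2 Proofs of the Auxiliary Lemmas

**Proof of Lemma A.1.** Let $\Gamma(v)=\gamma_t(j)$ if $v=b_j$, and let $\Gamma=0$ at the low values. By equality of the group masses and (A.4),

$$\int(c_{t,\theta}+K/4)\,d\mu=w\sum_j\delta_j\gamma_t(j)=\sum_j\big(\gamma_t(j)-\gamma_t(j-1)\big)\frac w{b_j}.$$

It follows that

$$\Phi(\mu)=\int\big(\Gamma(v)-c_{t,\theta}+\phi_\theta(v)\big)\,d\mu+\sum_j\big(\gamma_t(j)-\gamma_t(j-1)\big)\Big(\frac w{b_j}-\mu(v\ge b_j)\Big).$$

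The integrand is nonnegative for $v\ge p_t$. So for a valid segment, all terms are nonnegative. The terms all vanish exactly when two conditions hold: $\mu$ is supported where the integrand is zero, and $\mu(v\ge b_j)=w/b_j$ wherever $\gamma_t$ increases strictly. We check that these conditions amount to conformity.

Among the low values $v\ge p_t$, the integrand is zero only at $p_t$. The strict increase of $\gamma_t$ at $N+2$ gives mass $w$ at value $1$.

For buffer $j$ and a level $i\le N+1$, we have $c_{t,h}-\phi_h(b_i)=\phi_h(b_j)-\phi_h(b_i)$. The corresponding difference for group $l$ is smaller by $1-d(i)$. So the integrand is zero for $h$ exactly when $i\ge j$, and for $l$ exactly when $i=N+1$. Also, $\gamma_t$ increases strictly exactly at the levels $i>j$.

For an upper type and $j\le N+1$, we have $c_{t,l}-\phi_l(b_j)>0$. The corresponding difference for group $h$ equals this plus $d_t-d(j)$. This gives the stated restrictions on groups, and

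$$\gamma_t(j)=c_{t,l}-\phi_l(b_j)+(d_t-d(j))^+.$$

This increases strictly at the first level of every block. It increases strictly at $a^+$ exactly when $d_t>d(a^+)$. ∎

**Proof of Lemma A.2.** The groups have equal mass by construction. We compute the odds of $h$ to $l$ at each value.

At $p_t$, the odds are $(1/(2p_t)-u_h)/(1/(2p_t)-u_l)$, where $wu_\theta$ is the segment's mass of group $\theta$ on the levels. Here $1/(2p_t)=2+O(N/\Omega^2)$, and this error is much smaller than $\delta$.

For buffer $j$, we have $u_h=(3-\delta)/2$ and $u_l=(N+1-j)\delta$. The odds are close to $1/4$. They increase along the order of types by steps of order at least $\delta$.

For an upper type, $u_h=1+\nu_t\delta+O(\Omega^{-2})$ and $u_l=1/b_1-u_h$. Here $\nu_t=0$ for the ballast, and for a node

$$\nu_t=k+1+\#\{a:d(a^-)<d_t\}+\#\{a:d(a^+)\le d_t\}.$$

Take two nodes with consecutive labels. Either the one with the higher label is a head, or the two are $(e,0)$ and $(e,1)$, in which case the one with the lower label is a tail because $k\ge2$. So $\nu_t$ increases strictly with $d_t$. The odds are close to $2/3$, and they again increase along the order of types by steps of order at least $\delta$.

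At a level $j\le N$, the $l$-mass is $\Omega^2+O(N\Omega)$ and the $h$-mass is $o_j\Omega^2+O(N\Omega)$, where

$$o_j=2\,\#\{\text{arc levels below }j\}+\mathbf 1\{j\text{ is an arc level}\}.$$

These integers increase strictly from $o_1=1$, and the odds are $o_j+O(N^2/\Omega)$.

At level $N+1$, the masses of $l$ and $h$ are $\Omega^3/2$ and $(o_N/2+1)\Omega^3$, each up to $O(N^2\Omega^2)$. The odds are $o_N+2+O(N^3/\Omega)$. At value $1$ there are only $h$-consumers. For large $C$, all masses are therefore nonnegative and $g$ is strictly increasing.

Next, the price $1$ earns the sum of the base revenues. At a low value $y$, each constituent segment has $\mu(v\ge y)\le w/y$. At $b_j$ with $j\le N+1$, the same bound holds, except that one head segment may exceed it by at most $1$. The last buffer falls short of the bound by at least $\Omega^2$. So the price $1$ is optimal.

Finally, we check (2) in unnormalized form, segment by segment. In each constituent segment, the $l$-masses are nonnegative, lie at values at least $p_t$, and sum to $w/(2p_t)$. They contribute at least $\min\{w/(2p_t),w/y\}$ to the right side. The segment's $h$-mass at values at least $y$ is $w/(2p_t)$ if $y\le p_t$, and is at most $w/\max\{y,b_1\}$ otherwise. For a head segment, the possible excess of $1$ is offset by its mass $w/2$ of $l$-consumers at level $N+1$. Since $2p_t<b_1$, summing over segments gives (2), and Theorem 1 applies. ∎

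**Proof of Lemma A.3.** The buffers present at level $\kappa$ are those with $j<\kappa$, and each has mass $w\delta$ there. So $m_\kappa=\delta Z_\kappa$.

A conforming buffer has $l$-consumers only at values where $\phi_l=\phi_h-1$, and they make up half of its mass. Lemma A.1 therefore gives

$$\int\big(\phi_h(v)+K/4-\tfrac12\big)\,d\mu=0.$$

Sum this over the buffers $j<\kappa$, and subtract the same sum for the base buffers. The low values cancel. At a level $i<\kappa$ the change in mass is $m_i$, and at a level $i\ge\kappa$ it is $\delta_iZ_\kappa$. This gives (A.5) with

$$C_\kappa=-\sum_{i\ge\kappa}\delta_i\chi_i=K\Big(1-\frac1{4b_\kappa}\Big)+O(N)>0.\qquad∎$$

### A.3 Proofs for the Extensions

**Proof of Proposition 2.** Take an outcome of $M(z)$ that maximizes consumer surplus. One exists because the problem is a finite linear program. It has finitely many segments and charges the lowest optimal price in each.

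Add a small $\epsilon>0$ to all values. In every segment, the old price plus $\epsilon$ is now uniquely optimal. Next, replace each value $v$ by a draw from the density proportional to $e^{-(\cdot-v)^2/\sigma}$ on $[0,2]$. Given $v$, the draw is independent of the group and the segment. The kernel is strictly totally positive, so the new likelihood ratio is strictly increasing (Karlin 1968). Segments remain independent of $\theta$, so pricing optimally in each gives an implementable outcome.

As $\sigma\to0$, the value distribution in each segment converges weakly. Its optimal prices converge to the unique optimal price of the limit, and hence consumer surplus converges. Now let $\epsilon\to0$, with $\sigma\to0$ sufficiently fast. Along the resulting markets, $\mathbb E[v]$ and $r^\star$ converge, and the lower limit of maximal consumer surplus is at least its value in $M(z)$.

For the reverse inequality, take implementable outcomes of these markets and pass to a weakly convergent subsequence. Independence of $p$ and $\theta$ is preserved, and consumer surplus converges. For continuous $\eta\ge0$ and $y>0$, the inequality

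$$\mathbb E[\eta(p)\,y\,\mathbf 1\{v>y\}]\le\mathbb E[\eta(p)\,p\,\mathbf 1\{v\ge p\}]$$

passes to the limit by the portmanteau theorem. Approaching each deviation price from below gives (1), so the limit is implementable. The shortfalls therefore converge. The last claim follows from Theorem 2. ∎

**Proof of Proposition 3.** Clearly (iii) implies (i). Under full extraction, the common price distribution dominates both $F_l$ and $F_h$ as measures on $\{v>0\}$. So (i) implies (ii).

Assume (ii), and take any joint distribution of $(v,p)$ that satisfies (1). For consumers with $v>0$, draw $p$ given $v$ independently of $\theta$. Define

$$\nu_\theta=\int_{v>0}\mathbb P[p\in\cdot\mid v]\,f_\theta,\qquad\nu=\int_{v>0}\mathbb P[p\in\cdot\mid v]\,\max\{f_l,f_h\}.$$

By (ii), $\nu$ can be scaled up to a probability measure $H\ge\nu\ge\nu_\theta$. The measure $H-\nu_\theta$ has mass $F_\theta(\{0\})$. Assign prices to the zero-value consumers of group $\theta$ according to it. Both groups now face $H$. Zero-value consumers affect neither the ranking of prices within a segment, nor profit, nor consumer surplus. This proves (iii). ∎
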